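\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ddeg}{\mathcal{D}^{\rm deg}}
\newcommand{\DFdeg}{\mathcal{D}^{F,{\rm deg}}}
\newcommand{\DBS}{\mathcal{D}_{\rm BS}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Rp}{R_{\mathfrak{p}}}
\newcommand{\pW}{{}^{p}W}
\newcommand{\pb}{{}^{p}b}
\newcommand{\Wf}{W_{\rm f}}
\newcommand{\Sf}{S_{\rm f}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\ex}[1]{\underline{#1}}
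\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[A short proof of matrix recursion]{A short proof of matrix recursion for diagrammatic Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be the diagrammatic Hecke category of an affine Weyl group in characteristic $p$.
Hazi's matrix recursion theorem gives a faithful monoidal functor from $\D$, with its grading forgotten, to a category of matrices over a Frobenius twist of $\D$.
We prove this theorem directly.
The localization matrices of dots, forks and braids are instances of a single formula, and this formula keeps its shape when galleries of alcoves are folded into the fundamental $p$-alcove.
This produces the functor, together with a closed expression for its value on every generator.
The proof needs no calculations with diagrams, no new basis theorem, and no comparison with bimodules.
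\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Diagrammatic Soergel bimodules}

To a Coxeter system with a realization over a field $\Bbbk$, Elias and Williamson attach a graded monoidal category $\D$, presented by planar generators and relations, which categorifies the Hecke algebra \cite{EW16}.
In characteristic $p$ its indecomposable objects $B_x$ give the $p$-canonical basis $\{\pb_x\}$ \cite{JW17}.
For an affine Weyl group this basis encodes the characters of tilting modules \cite{AMRW19}, and it exhibits self-similarity under dilation by $p$.
Hazi traced this self-similarity to a functor on $\D$, called the matrix recursion functor \cite{Haz25}.
We show that the existence of such a functor follows from a short computation with matrices of rational functions.

\subsection*{Main results}

Let $W=\Wf\ltimes\Lambda$ be an irreducible affine Weyl group whose translation lattice $\Lambda$ has rank $r$.
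Let $F:W\to W$ be the identity on $\Wf$ and multiplication by $p$ on $\Lambda$.
Its image $W_p$ has index $p^r$, and we write $\pW$ for the set of shortest representatives of $W_p\backslash W$.
The \emph{matrix recursion representation} $\xi:\ZZ W\to M_{p^r}(\ZZ W)$ is given by
\[
\xi(x)_{w,z}=\begin{cases}F^{-1}(wxz^{-1})&\text{if }wxz^{-1}\in W_p,\\0&\text{otherwise,}\end{cases}
\qquad x\in W,\quad w,z\in\pW .
\]

Assume that $\Bbbk$ has characteristic $p>2$, and that $p>3$ if $\Wf$ has type $G_2$.
Let $\D$ and $\D^F$ be the Hecke categories of the universal realization $V$ and of its $F$-twist.
A superscript ``deg'' means that the grading is forgotten, and $\Mat(\mathcal C)$ is the category of $\pW\times\pW$ matrices over $\mathcal C$.
Let $\pp$ be the ideal of $R=\operatorname{Sym}(V)$ generated by the finite simple roots, and let $\hat R\supset\Rp$ be the complete discrete valuation ring used in \cite{Haz25}.
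All of these are defined below.

\begin{thmintro}[{cf.~\cite[Theorem~6.10, Corollary~6.17]{Haz25}}]\label{thm:A}
There is a faithful monoidal functor
\[
\Psi:\Ddeg\longrightarrow\Mat(\Rp\otimes\DFdeg)\subseteq\Mat(\hat R\otimes\DFdeg).
\]
The source has split Grothendieck ring $\ZZ W$, both targets have split Grothendieck ring $M_{p^r}(\ZZ W)$, and $\Psi$ induces $\xi$.
\end{thmintro}

This is Hazi's main theorem, with the refinement that the smaller ring $\Rp$ suffices (see also Remark~\ref{rem:Rhat}).
It implies the following bound, from which the bound on tilting characters in \cite[\S6.4]{Haz25} is deduced.
Write $\pb_x(1)\in\ZZ W$ for the specialization of $\pb_x$ at $v=1$.

\begin{thmintro}[{cf.~\cite[Corollary~6.18]{Haz25}}]\label{thm:B}
For every $x\in W$,
\[
\pb_x(1)\in\sum_{\substack{y\in W,\ w\in\pW\\F(y)w\le x}}\ZZ_{\ge0}\,F(\pb_y(1))\,w .
\]
\end{thmintro}

The functor is easy to describe.
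By localization, a morphism of $\D$ is a matrix $M$ of rational functions.
To obtain row $w$ of $\Psi(M)$, apply $w$ to the entries of $M$ and cut the result into blocks according to the cosets of $W_p$.
This is faithful and monoidal for formal reasons.
The content of Theorem~\ref{thm:A} is that the blocks are $\Rp$-linear combinations of diagrams of $\D^F$, and it suffices to check this on generators.
Apart from the polynomials, all generators have matrices of one form, which we call a \emph{spider}.
The identity \eqref{eq:key} shows that each block of a spider is another spider, decorated with scalars from $\Rp$.

\subsection*{Earlier proofs and reflection subgroups}

The proof in \cite{Haz25} first builds a Frobenius functor from $\D^F$ to an enlargement of $\D$, which requires a diagram for each braid of $W_p$ and a verification of the relations.
It then introduces a category $\D_{p|*}$ with further generators, constructs a light leaves basis for it, and splits it into blocks.
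Elias and Hazi follow the same route for exotic realizations \cite{EH26}.
We need none of these steps.
Correspondingly we do not recover the Frobenius functor or the valuations of \cite{Haz25}, which are not part of Theorem~\ref{thm:A}.

Williamson proved analogues of both theorems for Abe's bimodules and any good reflection subgroup \cite[\S6]{Wil20}; see also the related work of McDonnell \cite{McD19}.
There the blocks are bimodule homomorphisms by construction.
To conclude that they are combinations of diagrams, as Theorem~\ref{thm:A} requires, one must add the equivalence between Abe's category and the diagrammatic one \cite{Abe21,Abe24,Haz24}.
Here \eqref{eq:key} replaces both the bimodule theory and this equivalence.
The only results on Hecke categories that we quote are the foundational Theorems~\ref{thm:EW} and~\ref{thm:loc} of Elias--Williamson, which involve no reflection subgroup.

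Several ideas are borrowed, although we prove everything that we use from them.
Lemma~\ref{lem:wall} is \cite[Lemma~1.13]{Haz25}, and our walks are the patterns of \cite[\S2.3]{Haz25}.
Our functor agrees with Hazi's on Bott--Samelson objects, and the blocks of localization matrices appear in the proof of \cite[Theorem~6.10]{Haz25}.
The ring $\Rp$ is used in \cite[\S6.7]{Wil20}, and versions of Proposition~\ref{prop:KS} occur in \cite[\S5.3]{Haz25} and \cite[\S\S6.6--6.7]{Wil20}.
The closed formula for the braid is due to Elias--Williamson \cite{EW23}.
The new step is the direct proof of Proposition~\ref{prop:integral}.

\section{Affine Weyl groups}

\subsection{Cartan matrices and alcoves}

Let $A=(a_{ss'})_{s,s'\in S}$ be an indecomposable affine Cartan matrix, twisted or not, with Weyl group $(W,S)$.
Our assumption on $p$ says exactly that
\begin{equation}\label{eq:p}
\text{$p$ divides no non-zero entry of $A$.}
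\end{equation}
Let $V_A$ be the free abelian group with basis $\{a_s\}_{s\in S}$, and define $a_s^\vee\in V_A^*$ by $\langle a_s^\vee,a_{s'}\rangle=a_{ss'}$.
Then $W$ acts by $s(a)=a-\langle a_s^\vee,a\rangle a_s$.
A \emph{root} is an element $w(a_s)$ of $V_A$.
Roots are primitive vectors, so proportional roots agree up to sign.
We always compare roots in $V_A$, and reduce them modulo $p$ only when they are used as scalars.

We recall the usual alcove geometry \cite[Chapter~4, \S6.5]{Hum90}, \cite[Chapter~6]{Kac90}.
There is a unique vector $c=\sum_s c_sa_s$ with coprime positive integer coefficients which is killed by every $a_s^\vee$.
The group $W$ acts faithfully as a Euclidean reflection group on
\[
E=\{b\in\Hom(V_A,\mathbb R):\langle b,c\rangle=1\}.
\]
We view elements of $V_A$ as affine functions on $E$.
The reflection hyperplanes are the zero sets of the roots, and $W$ permutes the alcoves simply transitively.
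The fundamental alcove $C$ is the set where all $a_s$ are positive.

Fix $\ts\in S$ with $c_{\ts}=1$ such that the vertex $o$ of $C$ opposite the $\ts$-wall is special.
Thus $\langle o,a\rangle$ is the coefficient of $a_{\ts}$ in $a$, the stabilizer $\Wf$ of $o$ is generated by $\Sf=S\setminus\{\ts\}$, and $W=\Wf\ltimes\Lambda$ for a $W$-stable lattice $\Lambda\subset c^\perp$.
The translation by $\lambda\in\Lambda$ acts on $V_A$ by
\begin{equation}\label{eq:transl}
\tau_\lambda(a)=a-\langle\lambda,a\rangle c .
\end{equation}
We have $x(o)-o\in\Lambda$ for all $x\in W$.
Taking $x=\ts$ shows that $a_{\ts}^\vee\in\Lambda$.

\subsection{The Frobenius map}

The map $F$ is conjugation by the dilation $d:o+\lambda\mapsto o+p\lambda$ of $E$.
Hence
\[
W_p=F(W)=\{x\in W:x(o)-o\in p\Lambda\}
\]
is a reflection group with Coxeter generators $S_p=F(S)$ and fundamental alcove $C_p=d(C)$.
Put
\[
a_{F(s)}=a_s\quad(s\in\Sf),\qquad a_{F(\ts)}=a_{\ts}+(p-1)c,\qquad a_{F(s)}^\vee=a_s^\vee\quad(s\in S).
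\]
The vectors $a_t$ for $t\in S_p$ are linearly independent in $V_A$.
They are roots, by \eqref{eq:transl} with $\lambda=-\frac{p-1}{2}a_{\ts}^\vee$.
Since $a_{F(s)}\circ d=pa_s$, the alcove $C_p$ is the set where all $a_t$ are positive, and $t$ is the reflection with root $a_t$ and coroot $a_t^\vee$.
These data form a realization of $(W_p,S_p)$ on $V_A$ with Cartan matrix $A$.
Pulled back along $F$, it is the \emph{$F$-twist} of \cite[Definition~1.9]{Haz25}.

Each alcove lies in exactly one $W_p$-translate of $C_p$, so
\[
\pW=\{w\in W:w(C)\subseteq C_p\}
\]
is a set of representatives for $W_p\backslash W$, and it contains $1$.
These are the shortest representatives: if $w\notin\pW$ then a wall of $C_p$ separates $w(C)$ from $C$, and reflecting in that wall shortens $w$.

Call a root $a$ a \emph{$p$-root} if $p$ divides $\langle o,a\rangle$.
Each $a_t$ with $t\in S_p$ is a $p$-root.

\begin{lem}\label{lem:wall}
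Let $w\in\pW$ and $s\in S$.
If $w(a_s)$ is a $p$-root, then $t=wsw^{-1}$ lies in $S_p$ and $w(a_s)=a_t$.
Otherwise $ws\in\pW$.
\end{lem}

\begin{proof}
The only reflection hyperplane separating $w(C)$ from $ws(C)$ is the zero set of $w(a_s)$.
If $ws\notin\pW$, it must be the zero set of $a_t$ for some $t\in S_p$.
Then $wsw^{-1}=t$, and $w(a_s)=a_t$ because these roots are proportional and both are positive on $w(C)$.
In particular $w(a_s)$ is a $p$-root.

It remains to show that $ws\notin\pW$ whenever $w(a_s)$ is a $p$-root.
If $\Lambda$ contains $na_u^\vee$ for some $u\in S$ and $n\in\ZZ$, then for every $u'\in S$ it contains
$na_u^\vee-u'(na_u^\vee)=na_{uu'}a_{u'}^\vee$.
Starting from $a_{\ts}^\vee\in\Lambda$ and moving along the Dynkin diagram, we obtain $na_s^\vee\in\Lambda$ for some $n$, which is prime to $p$ by \eqref{eq:p}.
Now
\[
\lambda=wsw^{-1}(o)-o=-\langle o,w(a_s)\rangle\,w(a_s^\vee)
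\]
satisfies $\lambda\in\Lambda$ and $n\lambda\in p\Lambda$, so $\lambda\in p\Lambda$.
Thus $W_pws=W_pw$, and $ws\notin\pW$.
\end{proof}

If $J\subseteq S$ generates a finite group $W_J$, let $\Phi_J=W_J\{a_s:s\in J\}$ be its root system.

\begin{lem}\label{lem:rank2}
Suppose $J=\{s,s'\}$ generates a finite group, and let $w\in W$.
If $w(\Phi_J)$ contains two non-proportional $p$-roots, then it consists of $p$-roots.
\end{lem}

\begin{proof}
After multiplying $w$ on the right by an element of $W_J$, and possibly exchanging $s$ and $s'$, we may write the two roots as $w(a_s)$ and $w(ia_s+ja_{s'})$ with $j\ne0$.
In a root system of rank two we have $|j|\le2$, except that $|j|=3$ occurs in type $G_2$.
So $p\nmid j$, and $w(a_{s'})$ is a $p$-root.
Every element of $w(\Phi_J)$ is an integer combination of $w(a_s)$ and $w(a_{s'})$.
\end{proof}

\subsection{Walks}

An \emph{expression} is a word $\ex x=\ex{s_1\cdots s_n}$ in $S$.
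Put $[\ex x]=\{0,1\}^n$.
For $e\in[\ex x]$ put $\hat e_i=s_1^{e_1}\cdots s_i^{e_i}$ and $\hat e=\hat e_n$.
We use the same notation for words in $S_p$.

\begin{defn}
A \emph{walk} of type $\ex x$ from $w$ to $z$ is a sequence $\gamma=(w_0,\dots,w_n)$ in $\pW$ with $w_0=w$, $w_n=z$ and $w_i\in\{w_{i-1},w_{i-1}s_i\}$ for all $i$.
We call $i$ a \emph{wall step} if $w_{i-1}(a_{s_i})$ is a $p$-root, and an \emph{inner step} otherwise.
At a wall step, $t_i=w_{i-1}s_iw_{i-1}^{-1}$ lies in $S_p$ by Lemma~\ref{lem:wall}, and so $w_i=w_{i-1}$.
Let $\ex x_\gamma$ be the word in $S_p$ formed by these $t_i$, in order.
\end{defn}

Folding a gallery into $C_p$ gives a walk, and the information lost in folding is a gallery for $W_p$.
More precisely:

\begin{lem}\label{lem:fold}
Fix $w,z\in\pW$.
For $e\in[\ex x]$ write $w\hat e_i=g_iw_i$ with $g_i\in W_p$ and $w_i\in\pW$.
Then $\gamma=(w_0,\dots,w_n)$ is a walk, and $g_i$ is the ordered product of the $t_j^{e_j}$ over the wall steps $j\le i$.
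If $e'$ denotes the restriction of $e$ to the wall steps, then $e\mapsto(\gamma,e')$ is a bijection
\[
\{e\in[\ex x]:w\hat ez^{-1}\in W_p\}\xrightarrow{\ \sim\ }\bigsqcup_{\gamma:w\to z}[\ex x_\gamma],
\qquad\text{and}\qquad w\hat ez^{-1}=\widehat{e'} .
\]
\end{lem}

\begin{proof}
We have $(g_0,w_0)=(1,w)$, and Lemma~\ref{lem:wall} gives
\[
(g_i,w_i)=\begin{cases}
(g_{i-1}t_i^{e_i},\,w_{i-1})&\text{if $w_{i-1}(a_{s_i})$ is a $p$-root,}\\
(g_{i-1},\,w_{i-1}s_i^{e_i})&\text{otherwise.}
\end{cases}
\]
So prescribing the walk determines $e_i$ at the inner steps and leaves $e_i$ free at the wall steps.
All the claims follow.
\end{proof}

\section{Diagrammatic Soergel bimodules}

\subsection{The Hecke category}

Let $V=\Bbbk\otimes V_A$, let $R=\operatorname{Sym}(V)$ with $V$ in degree $2$, and let $Q$ be the fraction field of $R$.
Roots are non-zero in $V$, since they are primitive.

The monoidal category $\DBS$ has an object $B_{\ex x}$ for each expression, with $B_{\ex x}\otimes B_{\ex y}=B_{\ex{xy}}$.
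Its morphisms are generated by
\begin{itemize}
\item the polynomials $h\in R$, which are endomorphisms of $B_\varnothing$;
\item the \emph{dots} $B_s\rightleftarrows B_\varnothing$ and the \emph{forks} $B_{\ex{ss}}\rightleftarrows B_s$, for $s\in S$;
\item the \emph{braids} $B_{\ex{ss's\cdots}}\to B_{\ex{s'ss'\cdots}}$, for $s\neq s'$ such that $ss'$ has finite order $m$, where both words have length $m$.
\end{itemize}
The relations are in \cite[\S5.2]{EW16}.
They depend on the realization only through the Cartan matrix, the simple roots, and the action on $R$ of $s$ and of $\partial_s=a_s^{-1}(1-s)$.

We allow morphisms of all degrees in $\DBS$, so its morphism spaces $\Hom^\bullet$ are graded left $R$-modules.
The category $\D$ is obtained by adjoining grading shifts, keeping the morphisms of degree $0$, and passing to the additive Karoubi envelope.
The category $\Ddeg$ has the objects of $\D$ and the morphism spaces $\Hom^\bullet$.

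Define $\DBS^F$, $\D^F$ and $\DFdeg$ in the same way, using the realization of $(W_p,S_p)$ on the same space $V$.
We index their objects $B^F_{\ex x}$ by words in $S_p$, and apply $F^{-1}$ only in Grothendieck rings.
Both realizations have Cartan matrix $A$, and $2\in\Bbbk^\times$.
So they are balanced and Demazure surjective, and they satisfy the standing assumptions of \cite{EW16,EW23} (see \cite[\S5]{Haz24}).
Everything in this subsection and the next therefore applies to $\D^F$ as well.

\begin{thm}[{\cite[\S6]{EW16}}]\label{thm:EW}\hfill
\begin{enumerate}
\item $\Hom^\bullet(B_{\ex x},B_{\ex y})$ has a finite left $R$-basis of \emph{double leaves}.
These are diagrams without polynomials, which can be chosen independently of the realization.
\item $\D$ is Krull--Schmidt, and up to shift its indecomposable objects $B_x$ are indexed by $W$.
Its split Grothendieck ring is the Hecke algebra, with standard basis $\{h_x\}$, where the shift acts by $v$, $[B_s]=h_s+v$, and
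\[
[B_x]=\pb_x\in h_x+\sum_{y<x}\ZZ_{\ge0}[v^{\pm1}]h_y .
\]
\end{enumerate}
\end{thm}

\subsection{Localization}

For $G=W$ or $W_p$, let $\Omega(G)$ be the following monoidal category.
An object is a finite set $X$ in which each element $e$ carries a label $\hat e\in G$.
A morphism $X\to Y$ is a matrix $(M_{f,e})_{f\in Y,e\in X}$ over $Q$ such that $M_{f,e}=0$ unless $\hat f=\hat e$.
Direct sum is disjoint union.
The tensor product of $X$ and $X'$ is $X\times X'$, with labels multiplied, and
\begin{equation}\label{eq:tensor}
(M\otimes M')_{(f,f'),(e,e')}=M_{f,e}\cdot\hat e(M'_{f',e'}).
\end{equation}
As an additive category, $\Omega(G)$ is equivalent to finite-dimensional $G$-graded $Q$-vector spaces.
In particular its idempotents split, and $\ch X=\sum_{e\in X}\hat e\in\ZZ G$ is an isomorphism invariant.

\begin{defn}
For $\ex y=\ex{s_1\cdots s_n}$ and $f\in[\ex y]$, put
\[
\zeta(f)=\prod_{i=1}^n\hat f_{i-1}(a_{s_i})\in R .
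\]
Suppose $J\subseteq S$ generates a finite group, and let $\pi_J\in R$ be the product of the positive roots in $\Phi_J$.
For words $\ex x,\ex y$ in $J$, the \emph{spider} $\sigma_J(\ex x,\ex y):[\ex x]\to[\ex y]$ is the morphism in $\Omega(W)$ with entries
\[
\sigma_J(\ex x,\ex y)_{f,e}=\begin{cases}\pi_J/\zeta(f)&\text{if }\hat f=\hat e,\\0&\text{otherwise.}\end{cases}
\]
\end{defn}

\begin{thm}[{\cite[\S1.2, \S2]{EW23}}]\label{thm:loc}
There is a faithful monoidal functor $\DBS\to\Omega(W)$ which sends $B_{\ex x}$ to $[\ex x]$ and a polynomial $h$ to the matrix $(h)$.
It sends each dot, fork or braid $B_{\ex x}\to B_{\ex y}$ to $\sigma_J(\ex x,\ex y)$, where $J$ is its set of colors.
\end{thm}

In \cite{EW23} this formula is given for the braid, and the one-color matrices are listed separately.
To compare them, write $\sigma(m,n)$ for the spider with $J=\{s\}$ from the word of length $m$ to the word of length $n$.
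With rows and columns in lexicographic order,
\begin{gather*}
\sigma(1,0)=\begin{pmatrix}a_s&0\end{pmatrix},\qquad
\sigma(0,1)=\begin{pmatrix}1\\0\end{pmatrix},\\
\sigma(2,1)=\begin{pmatrix}1&0&0&1\\0&1&1&0\end{pmatrix},\qquad
\sigma(1,2)=\frac1{a_s}\begin{pmatrix}1&0\\0&1\\0&-1\\-1&0\end{pmatrix},
\end{gather*}
which are the matrices of \cite[\S2.2]{EW23}.
From now on we regard $\DBS$ as a subcategory of $\Omega(W)$, and $\DBS^F$ as a subcategory of $\Omega(W_p)$.

\begin{lem}\label{lem:onecolor}
If $|J|\le1$, then every spider $\sigma_J(\ex x,\ex y)$ is a morphism of $\DBS$.
\end{lem}

\begin{proof}
If $J$ is empty, the spider is the identity of $B_\varnothing$.
If $J=\{s\}$, multiplying matrices gives $\sigma(1,1)=\id$ and $\sigma(m,n)=\sigma(1,n)\circ\sigma(m,1)$, and for $n\ge1$
\[
\sigma(n+1,1)=\sigma(n,1)\circ(\id\otimes\sigma(2,1)),\qquad
\sigma(1,n+1)=(\id\otimes\sigma(1,2))\circ\sigma(1,n).
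\]
In the last identity the fork contributes $1/\hat f_n(a_s)$, which is the final factor of $1/\zeta(f)$.
So every $\sigma(m,n)$ is built from dots and forks.
\end{proof}

Localization extends to direct summands, so each object of $\Ddeg$ has a character in $\ZZ W$.
Since $\ch B_s=1+s$, this character is the specialization at $v=1$, and $\ch B_x=\pb_x(1)$.
These elements form a basis of $\ZZ W$, so $\ch$ identifies the split Grothendieck ring of $\Ddeg$ with $\ZZ W$.

\subsection{Scalars}\label{sec:scalars}

Let $\pp=(a_s:s\in\Sf)\subset R$.
A root lies in $\pp$ if it is a $p$-root, and is a unit of $\Rp$ otherwise.
The ring $\hat R$ of \cite[Definition~4.1]{Haz25} is obtained from $R[a_s/a_{s'}:s,s'\in\Sf]$ by localizing at the prime generated by $\pp$ and completing.
We only need to know that, like $\Rp$, it is a local domain containing $R$ whose maximal ideal meets $R$ in $\pp$.

For $\OO=\Rp$ or $\hat R$, the category $\OO\otimes\DFdeg$ has the objects of $\D^F$ and the morphism spaces $\OO\otimes_R\Hom^\bullet$.
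The $R$-modules $\Hom^\bullet$ are projective, so $\Rp\otimes\DFdeg$ is a subcategory of $\hat R\otimes\DFdeg$.

The category $\Rp\otimes\DFdeg$ is monoidal.
Indeed, by \eqref{eq:transl} the group $W_p$ acts on $V$ through the finite group $\Wf$, which preserves $\pp$.
Multiplying a denominator by its $\Wf$-conjugates, we can therefore write every morphism as $q^{-1}M$, with $M$ in $\DFdeg$ and $q\in R\setminus\pp$ invariant under $W_p$.
Invariant scalars pass through \eqref{eq:tensor} unchanged, so
\[
(q^{-1}M)\otimes(q'^{-1}M')=(qq')^{-1}(M\otimes M').
\]

Call a morphism of $\Omega(W_p)$ between direct sums of objects $B^F_{\ex x}$ \emph{integral} if its components are $\Rp$-linear combinations of morphisms of $\DBS^F$.
By faithfulness of localization, the integral morphisms are exactly the morphisms of $\Rp\otimes\DFdeg$ between these objects.
They are closed under sums, composition and tensor product.

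\begin{rem}\label{rem:Rhat}
The tensor product of two morphisms of $\hat R\otimes\DFdeg$ is defined over the fraction field of $\hat R$, but for $r\ge2$ it need not be defined over $\hat R$.
For example, take distinct $s,s'\in\Sf$ and the unit $h=(a_{s'}+s(a_{s'}))/a_s$ of $\hat R$.
Then $s(h)=-h$, and in the double leaves basis
\[
\id_{B^F_s}\otimes h=-h\cdot\id+(2h/a_s)\cdot\sigma(0,1)\circ\sigma(1,0),
\]
where $2h/a_s\notin\hat R$.
A monoidal functor to $\Mat(\hat R\otimes\DFdeg)$ should thus be understood as a monoidal functor to a subcategory which is closed under this tensor product.
Theorem~\ref{thm:A} specifies such a subcategory, and it contains all the objects.
\end{rem}

\subsection{Indecomposable objects}

The next result is used only to pass to direct summands and to Grothendieck rings.

\begin{prop}\label{prop:KS}
Let $\OO=\Rp$ or $\hat R$.
Then $\OO\otimes\DFdeg$ is Krull--Schmidt, with indecomposable objects $B^F_x$ for $x\in W$ satisfying $\ch B_x^F=F(\pb_x(1))$.
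In particular its idempotents split, and $F^{-1}\circ\ch$ identifies its split Grothendieck ring with $\ZZ W$.
\end{prop}

\begin{proof}
Define an algebra map $\phi:R\to R$ by $\phi(a_s)=a_{F(s)}$.
The two realizations have the same Cartan matrix, so $\phi$ intertwines $s$ with $F(s)$ and $\partial_s$ with $\partial_{F(s)}$.
Recoloring diagrams by $F$ and applying $\phi$ to polynomials therefore defines a functor $\phi:\D\to\D^F$.
It preserves double leaves, so
\[
\Hom^\bullet(\phi B,\phi B')=R\otimes_{\phi,R}\Hom^\bullet(B,B')
\]
for Bott--Samelson objects, and hence for their summands.
Also $\ch\phi(B)=F(\ch B)$, because this holds for Bott--Samelson objects and their classes span the Hecke algebra.
Put $B_x^F=\phi(B_x)$.

Let $\kappa$ be the residue field of $\OO$.
Each $a_{F(s)}$ is a $p$-root, so $\phi(V)\subseteq\pp$, and therefore
\[
\kappa\otimes_R\End^\bullet(B^F_x)=\kappa\otimes_\Bbbk H,\qquad\text{where }H=(R/(V))\otimes_R\End^\bullet(B_x).
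\]
The element $x$ occurs exactly once in $\ch B_x$, so localization gives an $R$-algebra map $\End^\bullet(B_x)\to Q$.
Its image is finite over the integrally closed ring $R$, and so equals $R$.
We obtain an algebra map $H\to\Bbbk$, with kernel $N$ say.

The algebra $H$ is graded and finite-dimensional, and its degree $0$ part $H_0$ is local because $B_x$ is indecomposable.
Thus $N$ is spanned by nilpotent elements, namely the radical of $H_0$ and the homogeneous elements of non-zero degree.
By a theorem of Wedderburn, $N$ is nilpotent.
(Over $\overline{\Bbbk}$ it cannot map onto a matrix algebra, as nilpotent matrices have trace zero.)
Hence $\kappa\otimes H=\kappa\oplus(\kappa\otimes N)$ is local.
By Nakayama's lemma the finite $\OO$-algebra $\OO\otimes_R\End^\bullet(B_x^F)$ is local too.

In particular $B_x^F$ is indecomposable in $\D^F$.
Each Bott--Samelson object of $\D^F$ is the image of one in $\D$, so it is a sum of shifts of the $B_x^F$.
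As $\D^F$ is Krull--Schmidt, the same holds for all its objects.
This proves that $\OO\otimes\DFdeg$ is Krull--Schmidt, and idempotents split in any such category \cite[Corollary~4.4]{Kra15}.
Finally, objects which are isomorphic over $\OO$ have the same character, as one sees by localizing over the fraction field of $\OO$.
The characters $F(\pb_x(1))$ form a basis of $\ZZ W_p$, which gives the remaining claims.
\end{proof}

\section{The functor $\Psi$}

\subsection{Construction}

For an additive category $\mathcal C$, the objects and morphisms of $\Mat(\mathcal C)$ are $\pW\times\pW$ matrices of objects and morphisms of $\mathcal C$, and composition is entrywise.
If $\mathcal C$ is monoidal then so is $\Mat(\mathcal C)$, with
\[
(X\otimes X')_{w,z}=\bigoplus_{y\in\pW}X_{w,y}\otimes X'_{y,z}
\]
on both objects and morphisms.

\begin{defn}
For an object $X$ of $\Omega(W)$ and $w,z\in\pW$, let
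\[
\Psi(X)_{w,z}=\{e\in X:w\hat ez^{-1}\in W_p\},
\]
where $e$ now carries the label $w\hat ez^{-1}$.
For a morphism $M:X\to Y$, let $\Psi(M)_{w,z}$ be the matrix with entries $w(M_{f,e})$, for $f\in\Psi(Y)_{w,z}$ and $e\in\Psi(X)_{w,z}$.
\end{defn}

\begin{lem}\label{lem:formal}
$\Psi:\Omega(W)\to\Mat(\Omega(W_p))$ is a faithful $\Bbbk$-linear monoidal functor, and
\begin{equation}\label{eq:ch}
F^{-1}(\ch\Psi(X)_{w,z})=\xi(\ch X)_{w,z}.
\end{equation}
\end{lem}

\begin{proof}
For fixed $w$ the sets $\Psi(X)_{w,z}$ partition $X$, and every morphism is block diagonal for these partitions.
Row $w$ of $\Psi(M)$ is the list of diagonal blocks of $w(M)$.
So $\Psi$ is a faithful $\Bbbk$-linear functor.

A pair $(e,e')$ lies in $\Psi(X\otimes X')_{w,z}$ if and only if $e\in\Psi(X)_{w,y}$ and $e'\in\Psi(X')_{y,z}$ for some $y$, which is then unique.
This identifies $\Psi(X\otimes X')$ with $\Psi(X)\otimes\Psi(X')$, labels included.
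The identification is natural, because
\[
w\bigl(M_{f,e}\cdot\hat e(M'_{f',e'})\bigr)=w(M_{f,e})\cdot(w\hat ey^{-1})\bigl(y(M'_{f',e'})\bigr).
\]
It is the identity on pairs, so it respects associativity and the unit.
Equation \eqref{eq:ch} is the definition of $\xi$.
\end{proof}

For Bott--Samelson objects, Lemma~\ref{lem:fold} says that
\begin{equation}\label{eq:objects}
\Psi(B_{\ex x})_{w,z}=\bigoplus_{\gamma:w\to z}B^F_{\ex x_\gamma},
\end{equation}
where $\gamma$ runs over walks of type $\ex x$.
In these terms, the identification of $\Psi(B_{\ex x})\otimes\Psi(B_{\ex y})$ with $\Psi(B_{\ex{xy}})$ concatenates walks and is the identity on each summand.
So it and its inverse are integral.

\subsection{Categorical results}

\begin{prop}\label{prop:integral}
For every morphism $M$ of $\DBS$, all entries of $\Psi(M)$ are integral.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:formal} and \S\ref{sec:scalars}, we may assume that $M$ is a generator.
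A polynomial $h$ is sent to the diagonal matrix with entries $w(h)\in R$.
So let $M=\sigma_J(\ex x,\ex y)$ be a dot, fork or braid.
Fix $w,z\in\pW$ and walks $\gamma,\delta$ from $w$ to $z$ of types $\ex x,\ex y$.
We must show that the component
\[
M_{\delta,\gamma}:B^F_{\ex x_\gamma}\longrightarrow B^F_{\ex y_\delta}
\]
of $\Psi(M)_{w,z}$ with respect to \eqref{eq:objects} is integral.
Put
\[
K=\{t\in S_p:a_t\in w(\Phi_J)\}.
\]
This set lies in the finite group $wW_Jw^{-1}$, and $|K|\le|J|\le2$ because the $a_t$ are linearly independent.
Both walks stay in $wW_J$, so by Lemma~\ref{lem:wall} the words $\ex x_\gamma$ and $\ex y_\delta$ are words in $K$.

Write $\ex y=\ex{s_1\cdots s_n}$ and $\delta=(w_0,\dots,w_n)$.
Define an endomorphism of $B^F_{\ex y_\delta}$ by
\[
U_\delta=U_1\otimes\dots\otimes U_n,\qquad
U_i=\begin{cases}
\id_{B^F_{t_i}}&\text{if $i$ is a wall step,}\\
w_{i-1}(a_{s_i})^{-1}\cdot\id_{B^F_\varnothing}&\text{if $i$ is an inner step.}
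\end{cases}
\]
The roots inverted here are not $p$-roots, so $U_\delta$ is integral.

Let $e\in[\ex x]$ and $f\in[\ex y]$ correspond to $(\gamma,e')$ and $(\delta,f')$ under Lemma~\ref{lem:fold}, and write $w\hat f_i=g_iw_i$.
Then $\hat f=\hat e$ if and only if $\widehat{f'}=\widehat{e'}$.
At a wall step we have $w_{i-1}(a_{s_i})=a_{t_i}$, and therefore
\[
w(\zeta(f))=\prod_{i=1}^ng_{i-1}w_{i-1}(a_{s_i})=\zeta(f')\prod_{i\text{ inner}}g_{i-1}\bigl(w_{i-1}(a_{s_i})\bigr).
\]
By \eqref{eq:tensor}, the matrix $U_\delta$ is diagonal, and its entry at $f'$ is the inverse of the product over the inner steps.
The non-zero entries of $M_{\delta,\gamma}$ are $w(\pi_J)/w(\zeta(f))$, so we have shown that
\begin{equation}\label{eq:key}
M_{\delta,\gamma}=\frac{w(\pi_J)}{\pi_K}\cdot U_\delta\circ\sigma_K(\ex x_\gamma,\ex y_\delta).
\end{equation}

Suppose $|K|\le1$.
Then $\pi_K$ is either $1$ or, up to sign, one of the roots whose product is $w(\pi_J)$.
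So the fraction in \eqref{eq:key} lies in $R$.
The spider lies in $\DBS^F$ by Lemma~\ref{lem:onecolor}, and hence $M_{\delta,\gamma}$ is integral.

Suppose $|K|=2$.
Then $M$ is a braid, with $J=\{s,s'\}$ say.
By Lemma~\ref{lem:rank2} both $w(a_s)$ and $w(a_{s'})$ are $p$-roots.
By Lemma~\ref{lem:wall} they equal $a_t$ and $a_{t'}$, where $t=wsw^{-1}$ and $t'=ws'w^{-1}$.
Hence $K=\{t,t'\}$ and $w(\pi_J)=\pi_K$.
Both walks are constant and have only wall steps, so $U_\delta=\id$, and $\ex x_\gamma,\ex y_\delta$ are obtained from $\ex x,\ex y$ by replacing $s,s'$ with $t,t'$.
As $tt'$ has the same order as $ss'$, equation \eqref{eq:key} says that $M_{\delta,\gamma}$ is the braid of $\DBS^F$ with colors $t,t'$.
\end{proof}

\begin{exam}
Let $s\in\Sf$ be such that $\ts s$ has order $3$, and let $M$ be the braid $B_{\ex{\ts s\ts}}\to B_{\ex{s\ts s}}$.
Take $w=z=1$, so that $K=\{s\}$.
There are two walks of type $\ex{\ts s\ts}$, namely $(1,1,1,1)$ and $(1,\ts,\ts,1)$.
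The only walk $\delta$ of type $\ex{s\ts s}$ is constant, and $U_\delta=\id\otimes a_{\ts}^{-1}\otimes\id$.
The scalar $\pi_J/\pi_K=a_{\ts}(a_{\ts}+a_s)$ is fixed by $s$, so \eqref{eq:key} gives
\[
\Psi(M)_{1,1}=\bigl(\id\otimes(a_{\ts}+a_s)\otimes\id\bigr)\circ\begin{pmatrix}\sigma(1,2)&\sigma(0,2)\end{pmatrix}:\ B^F_s\oplus B^F_\varnothing\longrightarrow B^F_{\ex{ss}} .
\]
The components are a fork and a cup, each with $a_{\ts}+a_s$ between its two upper strands.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:formal}, \eqref{eq:objects} and Proposition~\ref{prop:integral}, $\Psi$ restricts to a faithful monoidal functor $\DBS\to\Mat(\Rp\otimes\DFdeg)$.
Idempotents split in the target by Proposition~\ref{prop:KS}.
So the functor extends, still faithful and monoidal, to the whole ungraded additive Karoubi envelope of $\DBS$, and in particular to $\Ddeg$.

The extension commutes with localization up to isomorphism, since it does so on $\DBS$.
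Hence \eqref{eq:ch} holds for every object.
The maps $\ch$ and $F^{-1}\circ\ch$ identify the Grothendieck rings of the source and of either target with $\ZZ W$ and $M_{p^r}(\ZZ W)$, so \eqref{eq:ch} says that $\Psi$ induces $\xi$.
\end{proof}

\subsection{Decategorified results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:KS} we can write $\Psi(B_x)_{1,w}\cong\bigoplus_y(B_y^F)^{\oplus m_{y,w}}$ for each $w\in\pW$.
Every $b\in\ZZ W$ satisfies $b=\sum_wF(\xi(b)_{1,w})\,w$, so Theorem~\ref{thm:A} gives
\[
\pb_x(1)=\sum_{y\in W,\ w\in\pW}m_{y,w}\,F(\pb_y(1))\,w .
\]
Each $F(\pb_y(1))w$ has non-negative coefficients and involves $F(y)w$.
If $m_{y,w}>0$, it follows that $F(y)w$ occurs in $\pb_x(1)$, and so $F(y)w\le x$.
\end{proof}

\begin{rem}
If all off-diagonal entries of $A$ are $0$ or $-1$, then both theorems also hold for $p=2$, as anticipated in \cite[Remark~1.15]{Haz25}.
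In this case $n=\pm1$ in Lemma~\ref{lem:wall} and $j=\pm1$ in Lemma~\ref{lem:rank2}.
Both realizations remain Demazure surjective, because each simple root or coroot pairs to $-1$ with a neighbor.
The only other use of $p\ne2$ in the proofs was to show that $a_{F(\ts)}$ is a root.
For this, let $u$ be a neighbor of $\ts$.
Then $a_u^\vee=u(a_{\ts}^\vee)-a_{\ts}^\vee$ lies in $\Lambda$, and by \eqref{eq:transl} the corresponding translation sends $a_{\ts}$ to $a_{\ts}+c=a_{F(\ts)}$.
\end{rem}

\end{document}
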